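\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\co}{\mathcal O}
\newcommand{\cn}{\mathcal N}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cv}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Albanese morphisms of singular pairs]{Albanese Morphisms of Singular Pairs with Nef Anticanonical Divisor in Positive Characteristic}
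\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a normal projective pair in characteristic $p>0$ such that $-(K_X+\Delta)$ is nef. Assuming only that the generic fibre of the Albanese morphism is strongly $F$-regular, we show that this morphism is a flat fibre space, homogeneous under a semi-abelian variety which preserves $\Delta$. No condition is imposed on the singularities outside the generic fibre, on the geometric generic fibre, or on the Cartier index. In particular, the result applies to terminal threefolds in every characteristic and to klt threefolds if $p>5$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Demailly, Peternell and Schneider \cite{DPS1,DPS2} conjectured that the Albanese map of a compact K\"ahler manifold with nef anticanonical bundle is surjective and locally trivial. For complex projective manifolds, surjectivity was proved by Q. Zhang \cite{Zh} and local triviality by Cao \cite{Cao}. Since minimal models are singular, it is important to have such results beyond the smooth case. Over the complex numbers they are known for klt pairs (see \cite{Wa}), and Li and Xu \cite{LX} described the homogeneous structure of the resulting fibrations.

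In characteristic $p>0$ the general fibre of the Albanese morphism can be singular, or even non-reduced, although the total space is smooth. The first results, due to Ejiri \cite{Ej1,Ej2,Ej3} and to Patakfalvi and Zdanowicz \cite{PZ}, avoid this difficulty by assumptions on the geometric generic fibre or by Frobenius splitting.

Later Ejiri and Patakfalvi \cite{EP} put the assumptions on the total space instead. For a strongly $F$-regular pair with $-(K_X+\Delta)$ nef and of index prime to $p$, they proved that the Albanese morphism is surjective, has no exceptional divisor, and has a Stein factorization with purely inseparable finite part. Relative dimension one was studied by Chen, Wang and L. Zhang \cite{CWZ} and by Gao, Li and L. Zhang \cite{GLZ}. Very recently, Fan and L. Zhang \cite{FZ} obtained a local splitting structure for surjective morphisms from regular varieties with nef (log) anticanonical divisor to abelian varieties. We claim no novelty for that case.

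The singularities of the minimal model program need not be strongly $F$-regular, even for terminal threefolds, and their index may be divisible by $p$. In this paper we drop both assumptions on the total space. We require only that the \emph{scheme-theoretic generic fibre} be strongly $F$-regular, and we prove that the Albanese morphism is a flat, homogeneous fibre space (Theorem \ref{main}). The strong $F$-regularity of $(X,\Delta)$ thus becomes part of the conclusion. To our knowledge, the structure theorem is new in this generality. It covers, for example, $\Q$-Gorenstein varieties with arbitrary isolated singularities. We do not treat generic fibres which are klt but not strongly $F$-regular.

As in \cite{Cao,PZ,Ej3}, the aim is to find a relatively ample divisor with numerically flat direct images. Our threshold arguments are of the self-improving kind used in \cite{PS,EP}. The usual tool for the remaining step is Viehweg's fibre product, whose singularities we cannot control. We use the absolute product $X^r$ instead, together with the difference map $A^r\to A^{r-1}$ familiar from the Bogomolov conjecture \cite{ZhS}. This yields positivity over an open subset of the base, and a multiplicity estimate along the fibres of isogenies extends it to every point.

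In Section \ref{traces} we study Frobenius traces and base loci of relatively ample divisors, and deduce surjectivity. In Section \ref{slopes} we show that the direct images are semistable. Section \ref{flat} proves their numerical flatness. In Section \ref{mainsec} we construct the group action and prove the structure theorem and its consequences.

\section{Frobenius traces and relatively ample divisors}\label{traces}
We work over an algebraically closed field $k$ of characteristic $p>0$. The absolute Frobenius is denoted by $F$, and $q$ always denotes a power $p^e$. A \emph{pair} $(X,\Delta)$ consists of a normal projective variety $X$ and an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. Put $n=\dim X$ and $N=-(K_X+\Delta)$.

\subsection{Strongly $F$-regular pairs}
Fix a rational $n$-form $\omega$ with divisor $K_X$, and regard divisorial sheaves as subsheaves of $k(X)$. The Cartier operator $C$ defines an additive map $\Tr(x)=C(x\omega)/\omega$ on $k(X)$ with $\Tr(y^px)=y\Tr(x)$. Set
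$$\cn_q=\co_X(\lfloor(q-1)N\rfloor).$$
Then $\Tr^e$ maps $F^e_*\cn_q$ to $\co_X$. The pair is \emph{strongly $F$-regular} on an open set $X^\circ$ if for every effective divisor $D$ there is $e>0$ such that $\Tr^e:F^e_*\cn_q(-D)\to\co_X$ is surjective on $X^\circ$. By duality this is the usual definition; see \cite{HW,SS}.

Until the end of Section \ref{flat}, $f:X\to A$ is a morphism to an abelian variety of dimension $g>0$, and we assume the following.
\begin{itemize}
\item[(A1)] The divisor $N$ is nef.
\item[(A2)] There is an open set $U\subseteq A$ such that $f^{-1}(U)\neq\emptyset$ and $(X,\Delta)$ is strongly $F$-regular on $f^{-1}(U)$.
\end{itemize}
The strongly $F$-regular locus is open and $f$ is proper. So (A2) says exactly that the generic fibre of $(X,\Delta)\to f(X)$ is strongly $F$-regular.

We fix a very ample divisor $\Theta$ on $A$, and we omit pull-backs of divisors on abelian varieties from the notation. On a product, the subscript $i$ denotes pull-back from the $i$th factor.

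\begin{lemma}\label{product}
The pair $(X^r,\sum\Delta_i)$, the morphism $f^r:X^r\to A^r$ and the open set $U^r$ satisfy {\rm(A1)} and {\rm(A2)}.
\end{lemma}
\begin{proof}
Condition (A1) is clear. By \cite[Theorem 3.9]{SS}, strong $F$-regularity on an affine open set can be tested on a single principal divisor containing the singular locus and the boundary. Take $r$ affine open subsets of $f^{-1}(U)$ with such divisors $D_i$. For a common $e$ there are sections $x_i$ of $\cn_q(-D_i)$ with $\Tr^e(x_i)=1$. On the product we have $\Tr^e(x_1\otimes\cdots\otimes x_r)=1$, which is the required test for $\sum D_i$.
\end{proof}

\begin{lemma}\label{trace}
Let $L$ be an $f$-ample Cartier divisor and $D$ an effective Cartier divisor. There are $m_0,e_0$ and $\eps_0>0$ such that the trace map
\begin{equation}\label{tr}
F^e_*f_*\cn_q(qmL-tD)\longrightarrow f_*\co_X(mL)
\end{equation}
is surjective over $U$ whenever $m\geq m_0$, $e_0\mid e$ and $0\leq t\leq\eps_0(q-1)$.
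\end{lemma}
\begin{proof}
Choose $q_0=p^{e_0}$ for $D$ as in the definition of strong $F$-regularity. Passing to a finite cover, we may assume that $U$ is affine. Write $\Gamma(-)$ for sections over $f^{-1}(U)$. For some $c>0$, finitely many elements $y_i\in\Gamma(\cn_{q_0}(cL-D))$ generate this sheaf on $f^{-1}(U)$. There the maps $\varphi_i(x)=\Tr^{e_0}(y_ix)$ define a surjection $\bigoplus_iF^{e_0}_*\co_X(-cL)\to\co_X$. By Serre vanishing there is $m_0\geq c$ with
$$\Gamma(mL)=\sum_i\varphi_i\big(\Gamma((q_0m-c)L)\big)\qquad\text{for all }m\geq m_0.$$
Since $q_0m-c\geq m$, this identity can be iterated. Put $q=q_0^j$ and $\tau=(q-1)/(q_0-1)$. Then every element of $\Gamma(mL)$ is a sum of elements
$$\Tr^{je_0}\big(y_{i_1}^{q_0^{j-1}}y_{i_2}^{q_0^{j-2}}\cdots y_{i_j}x\big),\qquad x\in\Gamma((qm-\tau c)L).$$
The argument of the trace is a section of $\tau\lfloor(q_0-1)N\rfloor+qmL-\tau D$, and $\tau\lfloor(q_0-1)N\rfloor\leq\lfloor(q-1)N\rfloor$. So we can take $\eps_0=1/(q_0-1)$.
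\end{proof}

\subsection{Base loci of relatively ample divisors}
\begin{definition}
A $\Q$-Cartier $\Q$-divisor on $X$ is \emph{$\Q$-effective} if some positive Cartier multiple has a nonzero section. It is \emph{free over} an open set $V\subseteq A$ if some positive Cartier multiple has no base point on $f^{-1}(V)$.
\end{definition}

\begin{lemma}\label{fujita}
Let $L$ be an $f$-ample Cartier divisor. Let $a>0$ and $b$ be integers such that $B=aL+b\Theta$ has no base point on $f^{-1}(V)$. Then there are $j_0$ and $c$ such that, for all $j\geq j_0$ and all $q$,
\begin{itemize}
\item[(1)] the map $H^0(X,B)\otimes f_*\cn_q(jL)\to f_*\cn_q(jL+B)$ is surjective over $V$;
\item[(2)] the sheaf $f_*\cn_q(jL+l\Theta)$, where $l=\lceil jb/a\rceil+c$, is generated over $V$ by its global sections.
\end{itemize}
\end{lemma}
\begin{proof}
By (A1), every $\cn_q$ has the form $\cs(P)$, where $P$ is a nef Cartier divisor and $\cs$ belongs to a fixed finite set of sheaves. Let $\cf$ be one of the sheaves $\cs$ or $\ker(H^0(X,B)\otimes\cs\to\cs(B))$. Choose $c_0$ such that $H=L+c_0\Theta$ is ample.

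Fujita's vanishing theorem \cite{Fu} gives $j_0$ such that
$$H^i(X,\cf(jH+P+u\Theta))=0$$
for all $i>0$, $j\geq j_0$, $u\geq0$ and nef $P$. Taking $u\gg0$ we get $R^if_*\cf(jL+P)=0$ for $i>0$, which implies (1). It also follows that $f_*\cn_q(jH+g\Theta)$ is $0$-regular with respect to $\Theta$, hence globally generated. This proves (2) for $j_0\leq j<j_0+a$ with a suitable $c$. The other values of $j$ follow from (1).
\end{proof}

\begin{lemma}\label{filtration}
For a coherent sheaf $\cf$ on $A$, the sheaf $F^{e*}F^e_*\cf$ is an iterated extension of copies of $\cf$.
\end{lemma}
\begin{proof}
Let $I$ be the kernel of the $e$th relative Frobenius of $A$. The fibre product of $F^e$ with itself is $A\times I$, and its two maps to $A$ are the projection $\mathrm{pr}$ and the addition $\sigma$. Hence $F^{e*}F^e_*\cf=\mathrm{pr}_*\sigma^*\cf$. The sheaf $\sigma^*\cf$ is flat over the local Artin scheme $I$, with closed fibre $\cf$. A composition series of $\co_I$ gives the filtration.
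\end{proof}

\begin{proposition}\label{improve}
Let $\cv$ be a nonempty family of open subsets of $A$, closed under finite intersections. Let $L$ be an $f$-ample Cartier divisor and $D\in|L|$. Suppose that $mL$ is $f$-generated, where $m\geq1$, and that $0<\eps<1$. Assume that for infinitely many $q$ the map \eqref{tr} with $t=\lfloor\eps(q-1)\rfloor$ is surjective over some member of $\cv$. Then for every rational $s>0$ the divisor $L+s\Theta$ is free over some member of $\cv$.
\end{proposition}
\begin{proof}
The rational numbers $s$ with this property form an upward closed set, which is nonempty since $L$ is $f$-ample. Suppose that its infimum $s_0$ is positive, and fix a rational $s>s_0$. We have $\cn_q(qmL-tD)\cong\cn_q((qm-t)L)$. So for infinitely many $q$, Lemma \ref{fujita}(2) and \eqref{tr} give a map
$$\mathcal W=\bigoplus F^e_*\co_A(-l\Theta)\longrightarrow f_*\co_X(mL),\qquad l=(qm-t)s+O(1),$$
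which is surjective over some $V\in\cv$.

By Lemma \ref{filtration}, $\mathcal U=(F^{e*}\mathcal W)(l\Theta)$ is an iterated extension of copies of $\co_A$. The same holds for $\Sym^j\mathcal U$. Since $H^1(A,\Theta)=0$, the sheaf $(\Sym^j\mathcal U)(\Theta)$ is globally generated. On the other hand, $f^*\mathcal U\to\co_X(qmL+l\Theta)$ is surjective on $f^{-1}(V)$. Hence $j(qmL+l\Theta)+\Theta$ has no base point there, for any $j\geq1$. Therefore $s_0\leq l/(qm)$. Letting $q\to\infty$ and then $s\to s_0$, we obtain $s_0\leq(1-\eps/m)s_0$, a contradiction.
\end{proof}

\begin{corollary}\label{free}
If an $f$-ample $\Q$-Cartier $\Q$-divisor $L$ is $\Q$-effective, then $L+s\Theta$ is free over $U$ for every rational $s>0$.
\end{corollary}
\begin{proof}
Pass to a multiple of $L$, and apply Lemma \ref{trace} and Proposition \ref{improve} with $\cv=\{U\}$.
\end{proof}

\subsection{The image of $f$}
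The first paragraph of the next proof follows \cite[Lemma 3.1]{ZhS}.

\begin{proposition}\label{image}
The image $f(X)$ is a translate of an abelian subvariety.
\end{proposition}
\begin{proof}
Let $\bar A$ be the quotient of $A$ by the reduced identity component of the stabilizer of $f(X)$. The image $Z$ of $X$ in $\bar A$ has finite stabilizer. Suppose that $\dim Z>0$. The stabilizer is the set $\bigcap_{z\in Z}(Z-z)$, so $\bigcap_{i=1}^r(Z-z_i)$ is finite for some $z_1,\dots,z_r\in Z$. Thus the map
$$Z^r\to\bar A^{r-1},\qquad(x_1,\dots,x_r)\mapsto(x_2-x_1,\dots,x_r-x_1)$$
has a finite nonempty fibre, and so it is generically finite.

Let $\bar\Theta$ be ample on $\bar A$. Then $\delta=\sum_{i\geq2}(x_i-x_1)^*\bar\Theta$ is big on $Z^r$, so $\delta-\eta\sum\bar\Theta_i$ is $\Q$-effective on $Z^r$ for some rational $\eta>0$. Let $H$ be ample on $X$ and let $s>0$ be rational. The divisor $\sum(sH_i-\eta\bar\Theta_i)+\delta$ on $X^r$ is $\Q$-effective and $f^r$-ample. By Lemma \ref{product} and Corollary \ref{free},
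$$\sum(sH_i+s\Theta_i-\eta\bar\Theta_i)+\delta$$
is free over $U^r$. The diagonal of $X^r$ meets the inverse image of $U^r$, and $\delta$ is trivial on it. Hence $sH+s\Theta-\eta\bar\Theta$ is $\Q$-effective on $X$. Letting $s\to0$ gives $\bar\Theta\cdot H^{n-1}\leq0$. This is impossible, because $X\to\bar A$ is not constant.
\end{proof}

\section{Slopes of direct images}\label{slopes}
In this section and the next we also assume that $f$ is surjective. Put $d=n-g$. An open subset of $A$ is called \emph{big} if its complement has codimension at least two.

\subsection{Slopes on abelian varieties}
For a coherent sheaf $\cf$ on $A$, put $\deg\cf=c_1(\cf)\cdot\Theta^{g-1}$ and $\mu(\cf)=\deg\cf/\rk\cf$. Let $\mu_{\min}(\cf)$ be the least Harder--Narasimhan slope of $\cf$ modulo torsion; it is $+\infty$ for a torsion sheaf. If $\cf\to\cg$ is generically surjective, then $\mu_{\min}(\cg)\geq\mu_{\min}(\cf)$.

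\begin{lemma}\label{slope}
We have $\mu_{\min}(\cf\otimes\cg)\geq\mu_{\min}(\cf)+\mu_{\min}(\cg)$ and $\mu_{\min}(F^e_*\cf)\geq\mu_{\min}(\cf)/q$.
\end{lemma}
\begin{proof}
Since $\Omega_A$ is trivial, semistable sheaves on $A$ are strongly semistable \cite{MR}. The tensor product of two strongly semistable sheaves is semistable modulo torsion \cite{RR}; see also \cite{La1} for both results. Applying this to Harder--Narasimhan factors gives the first inequality.

If $\cq$ is a quotient of $F^e_*\cf$ of positive rank, then $F^{e*}\cq$ has slope $q\mu(\cq)$. By Lemma \ref{filtration} this slope is at least $\mu_{\min}(\cf)$.
\end{proof}

Let $L$ be an $f$-ample Cartier divisor, and put $\ce_m=f_*\co_X(mL)$. Define $v>0$ by the equality of cycle classes $f_*(L^d)=v[A]$. For $m\gg0$ we have $\chi(X,mL+u\Theta)=\chi(A,\ce_m(u\Theta))$. Comparing the coefficients of $u^g$ and $u^{g-1}$ by Riemann--Roch, we get
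\begin{equation}\label{RR}
\rk\ce_m=\frac{v}{d!}m^d+O(m^{d-1}),\qquad
\deg\ce_m=\frac{L^{d+1}\cdot\Theta^{g-1}}{(d+1)!}m^{d+1}+O(m^d).
\end{equation}

\subsection{Semistability of the direct images}
We call $L$ \emph{good} if it is $f$-very ample and $\ce_1^{\otimes m}\to\ce_m$ is surjective for all $m\geq1$. All sufficiently divisible multiples of an $f$-ample divisor are good.

\begin{proposition}\label{semistable}
Let $L$ be good, and put $\mu=L^{d+1}\cdot\Theta^{g-1}/((d+1)v)$. Then
\begin{itemize}
\item[(1)] $\mu_{\min}(f_*\cn_q(jL))\geq j\mu-o(j)$ as $j\to\infty$, uniformly in $q$;
\item[(2)] $\ce_m$ is semistable of slope $m\mu$ for all $m\gg0$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{slope} the sequence $\mu_{\min}(\ce_m)$ is superadditive. Thus
$$\lambda=\lim_m\mu_{\min}(\ce_m)/m=\sup_m\mu_{\min}(\ce_m)/m$$
exists, and it is finite by \eqref{RR}. It suffices to prove both statements with $\lambda$ in place of $\mu$, since (2) and \eqref{RR} then give $\lambda=\mu$.

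(1) Apply Lemma \ref{fujita} with $a=1$, $b\gg0$ and $V=A$. Its first part shows that
$$\ce_{j-j_0}\otimes f_*\cn_q(j_0L)\longrightarrow f_*\cn_q(jL)$$
is surjective for $j>j_0$. Its second part bounds $\mu_{\min}(f_*\cn_q(j_0L))$ from below, independently of $q$. Now use Lemma \ref{slope}.

(2) Lemma \ref{trace} with $t=0$, together with Lemma \ref{slope} and (1), gives $\mu_{\min}(\ce_m)\geq m\lambda$ for $m\gg0$. It remains to show that, for every $l\geq1$, the maximal destabilizing subsheaf $\cg\subseteq\ce_l$ has slope at most $l\lambda$.

Choose a nonzero section of $\cg(b\Theta)$ for some $b$, and let $D\in|lL+b\Theta|$ be its divisor on $X$. Apply Lemma \ref{trace} to $D$, fix $m\geq m_0$ with $m>\eps_0l$, and put $t=\lfloor\eps_0(q-1)\rfloor$. At the generic point of $A$, the image of the multiplication map
$$\cg^{\otimes t}\otimes f_*\cn_q((qm-tl)L)\longrightarrow f_*\cn_q(qmL)$$
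contains $f_*\cn_q(qmL-tD)$. So for $e_0\mid e$ the trace gives a generically surjective map
$$F^e_*\big(\cg^{\otimes t}\otimes f_*\cn_q((qm-tl)L)\big)\longrightarrow\ce_m.$$
Using Lemma \ref{slope} and (1), and letting $q\to\infty$, we obtain
$$m\lambda\geq\mu_{\min}(\ce_m)\geq\eps_0\mu(\cg)+(m-\eps_0l)\lambda.$$
Hence $\mu(\cg)\leq l\lambda$.
\end{proof}

The complement of $U$ may contain divisors. Semistability allows us to cross them.

\begin{corollary}\label{big}
If an $f$-ample $\Q$-Cartier $\Q$-divisor $L$ is $\Q$-effective, then for every rational $s>0$ the divisor $L+s\Theta$ is free over some big open subset of $A$.
\end{corollary}
\begin{proof}
We may assume that $L$ is good and that there is $D\in|L|$. Fix $m$ large enough for Lemma \ref{trace} and Proposition \ref{semistable}(2). Then choose $0<\eps<\min(\eps_0,1)$ with $\eps|\mu|\rk\ce_m<1$.

For $e_0\mid e$, let $\mathcal I_q\subseteq\ce_m$ be the image of \eqref{tr} with $t=\lfloor\eps(q-1)\rfloor$. It has full rank. By Lemma \ref{slope} and Proposition \ref{semistable}(1), its slope is at least $(m-\eps)\mu-o(1)$. So for large $q$ the nonnegative integer $\deg\ce_m-\deg\mathcal I_q$ is less than one, and hence zero. Thus \eqref{tr} is surjective over a big open set. Apply Proposition \ref{improve} to the family of big open sets.
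\end{proof}

\section{Numerical flatness of direct images}\label{flat}
Let $H$ be an ample divisor on $X$. Write $f_*(H^d)=v_H[A]$ and $f_*(H^{d+1})=\alpha\in\Pic(A)$. In this section $L$ is a good multiple of $(d+1)v_HH-f^*\alpha$, and $v$ and $\ce_m$ are as in Section \ref{slopes}. The projection formula gives $f_*(L^{d+1})=0$, and therefore
\begin{equation}\label{push}
f_*\big((L+s\Theta)^{d+1}\big)=(d+1)vs\,\Theta.
\end{equation}
By Proposition \ref{semistable} we have $\deg\ce_m=0$ for $m\gg0$.

\subsection{Pseudo-effectivity of the normalized divisor}
We use Siu's criterion: if $P$ and $Q$ are nef $\Q$-divisors on a projective variety of dimension $w$ and $P^w>wP^{w-1}\cdot Q$, then $P-Q$ is big. See \cite[Theorem 2.2.15]{Laz}, whose proof works in every characteristic.

\begin{proposition}\label{psef}
For every rational $s>0$ the divisor $L+s\Theta$ is free over $U$.
\end{proposition}
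\begin{proof}
Let $s_0$ be the infimum of the rational numbers $s$ for which $L+s\Theta$ is $\Q$-effective. By Corollary \ref{free} it suffices to show that $s_0\leq0$. Suppose that $s_0>0$, and fix an ample divisor $B=L+c\Theta$ with $c\geq s_0+1$.

Let $s\in(s_0,s_0+1)$ be rational. By Corollary \ref{big}, $L+s\Theta$ is free over a big open set $V$. Let $\pi:Y\to X$ be the normalized blow-up of the base ideal of a suitable multiple. Then
$$\pi^*(L+s\Theta)\sim_\Q M+Z,$$
where $M$ is nef and $Z$ is an effective $\Q$-Cartier divisor lying over $A\setminus V$. The class $(M+Z)^{d+1}-M^{d+1}$ is represented by a $(g-1)$-cycle on the support of $Z$, so its push-forward to $A$ vanishes. By \eqref{push},
\begin{equation}\label{pushM}
(f\pi)_*(M^{d+1})=(d+1)vs\,\Theta.
\end{equation}

On the variety $Y^g$, of dimension $gn=g(d+1)+g(g-1)$, consider the nef divisors
$$\delta=\sum_{i=2}^g(x_i-x_1)^*\Theta,\qquad P=\sum_{i=1}^gM_i+\delta,\qquad Q=\sum_{i=1}^g\Theta_i,$$
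where $x_1,\dots,x_g$ are the projections of $A^g$. On $A^g$, the class $\prod_{i\geq2}((x_i-x_1)^*\Theta)^g$ is numerically equivalent to $(\Theta^g)^{g-1}$ times the diagonal. All terms in the expansion of $P^{gn}$ are nonnegative. So \eqref{pushM} gives
\begin{align*}
P^{gn}&\geq\prod_{i=1}^gM_i^{d+1}\cdot\prod_{i=2}^g\big((x_i-x_1)^*\Theta\big)^g\\
&=\big((d+1)vs\,(\Theta^g)\big)^g\geq\big((d+1)vs_0\,(\Theta^g)\big)^g>0.
\end{align*}
On the other hand, $\pi^*B$ and $M$ are nef and $\pi^*B-M$ is $\Q$-effective. Hence
$$P^{gn-1}\cdot Q\leq\Big(\sum B_i+\delta\Big)^{gn-1}\cdot Q,$$
where the right side is computed on $X^g$. Both bounds are independent of $s$ and $Y$. By Siu's criterion there is a rational $\eps>0$, independent of $s$, such that $P-2\eps Q$ is big.

It follows that $\sum(L_i+(s-2\eps)\Theta_i)+\delta$ is $\Q$-effective on $X^g$. It is also $f^g$-ample. By Lemma \ref{product} and Corollary \ref{free}, the divisor $\sum(L_i+(s-\eps)\Theta_i)+\delta$ is free over $U^g$. Restricting to the diagonal, we find that $L+(s-\eps)\Theta$ is $\Q$-effective. For $s<s_0+\eps$ this contradicts the definition of $s_0$.
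\end{proof}

\subsection{A criterion for numerical flatness}
A vector bundle is \emph{numerically flat} if it and its dual are nef. A nef bundle $\ce$ of degree zero is numerically flat. Indeed, $\det\ce$ is then numerically trivial, and $\ce^\vee\cong\bigwedge^{\rk\ce-1}\ce\otimes(\det\ce)^{-1}$. We write $[\nu]$ for multiplication by $\nu$ on $A$.

\begin{lemma}\label{criterion}
Let $\ce$ be a torsion-free sheaf of degree zero on $A$. Assume that for every $\eps>0$ there is a generically surjective map $\bigoplus F^e_*\co_A(-l\Theta)\to\ce$ with $l<\eps q$. Then $\ce$ is a numerically flat vector bundle.
\end{lemma}
\begin{proof}
Put $\rho=\rk\ce$ and take $\eps$ with $\rho\eps(\Theta^g)<1$. Let $\nu$ be prime to $p$ and put $b=\lceil\eps\nu^2\rceil+g$. We take $\nu$ so large that $\rho b(\Theta^g)<\nu^2$. Since $[\nu]$ is \'etale,
$$\big([\nu]^*F^e_*\co_A(-l\Theta)\big)(b\Theta)\cong F^e_*\co_A(qb\Theta-l[\nu]^*\Theta).$$
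We have $[\nu]^*\Theta\equiv\nu^2\Theta$ and $q(b-g)>l\nu^2$, and ample line bundles on $A$ have no higher cohomology. So this sheaf is $0$-regular, hence globally generated. We can therefore choose a map
$$u:\co_A^{\rho}\longrightarrow([\nu]^*\ce)(b\Theta)$$
which is generically an isomorphism. The divisor $R$ of $\det u$ has degree $\rho b(\Theta^g)$. Outside $R$, the composite of $u$ with the inclusion into the reflexive hull is an isomorphism in codimension one, and hence an isomorphism. Thus $u$ itself is an isomorphism outside $R$.

We claim that $R$ contains no fibre of $[\nu]$. Otherwise $[\nu]_*R$ would have a point of multiplicity at least $\nu^{2g}$. Since $\Theta$ is very ample, multiplicities are bounded by the degree. But
$$\deg[\nu]_*R=\nu^{2g-2}\rho b(\Theta^g)<\nu^{2g},$$
which proves the claim.

Every point of $A$ thus has a preimage at which $[\nu]^*\ce$ is free, so $\ce$ is locally free. Likewise, every curve $C\subseteq A$ is the image of a curve $C'\not\subseteq R$. The restriction of $([\nu]^*\ce)(b\Theta)$ to $C'$ is generically generated by global sections, hence nef. So the $\Q$-twist of $\ce|_C$ by $(b/\nu^2)\Theta$ is nef. Since $b/\nu^2$ can be made arbitrarily small, $\ce$ is nef.
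\end{proof}

\begin{proposition}\label{numflat}
For $m\gg0$ the sheaf $\ce_m$ is a numerically flat vector bundle. The same holds for $\cq_m=f_*\co_S(mL)$, where $S$ is any prime component of $\Delta$. In particular, $f$ is flat and $L$ is nef.
\end{proposition}
\begin{proof}
Fix $m\gg0$, and let $s>0$ be rational. By Proposition \ref{psef}, Lemma \ref{fujita}(2) and Lemma \ref{trace} with $t=0$, for infinitely many $q$ there is a generically surjective map $\bigoplus F^e_*\co_A(-l\Theta)\to\ce_m$ with $l=qms+O(1)$. So Lemma \ref{criterion} applies to $\ce_m$. The local freeness of $\ce_m$ for all large $m$ implies that $f$ is flat. The surjection $f^*\ce_m\to\co_X(mL)$ shows that $L$ is nef.

For a Cartier divisor $D$ on the normal variety $X$, the two leading terms of $\chi(X,D)$ are $D^n/n!$ and $-K_X\cdot D^{n-1}/(2(n-1)!)$. Since $\deg\ce_m=0$ for $m\gg0$, the coefficient of $m^du^{g-1}$ in $\chi(X,mL+u\Theta)$ vanishes. Thus $K_X\cdot L^d\cdot\Theta^{g-1}=0$. As $N$ and $L$ are nef and $\Delta$ is effective, we get
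$$S\cdot L^d\cdot\Theta^{g-1}=0.$$
If $f(S)\neq A$, then $f(S)$ is a divisor by flatness, and this number is positive. So $S$ dominates $A$, and $d\geq1$.

For $m\gg0$ the sheaf $\cq_m$ is a torsion-free quotient of $\ce_m$, and hence $\mu_{\min}(\cq_m)\geq0$. By \eqref{RR} for $S$, its rank grows like $m^{d-1}$ and its degree is $O(m^{d-1})$. Suppose that $\deg\cq_m>0$, and let $\cg$ be its maximal destabilizing subsheaf. Consider the multiplication map
$$\cg^{\otimes j}\otimes\cq_{jm}\longrightarrow\cq_{2jm}.$$
Its image has rank at least $\rk\cq_{jm}$, because $S$ is integral. The image has slope at least $j\mu(\cg)$ by Lemma \ref{slope}, and the cokernel has nonnegative degree. So $\deg\cq_{2jm}$ is bounded below by a positive multiple of $j^d$, a contradiction. Hence $\deg\cq_m=0$, and Lemma \ref{criterion} applies to $\cq_m$.
\end{proof}

\section{Main result}\label{mainsec}
We now turn the numerical flatness of Section \ref{flat} into a group action on $X$.

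\subsection{Actions on numerically flat bundles}
The numerically flat bundles on an abelian variety $A$ are exactly the iterated extensions of line bundles in $\Pic^0(A)$; see \cite{MN} and \cite[Section 6]{La2}. They form an abelian subcategory of the category of coherent sheaves, and these line bundles are its simple objects.

\begin{lemma}\label{action}
Let $\ce$ be a numerically flat bundle on $A$. There are an integer $\nu>0$, a commutative extension $1\to T\to G\to A\to0$ with $T$ a torus, and an action of $G$ on $\mathbb P(\ce)$ covering the translation action through $G\to A\xrightarrow{[\nu]}A$, with the following property.

Let $W\subseteq\mathbb P(\ce)$ be a closed subscheme such that the direct image of $\co_W(m)$ is numerically flat for all $m\gg0$. Then $W$ is $G$-stable, and its base change by $[\nu]$ is Zariski locally trivial over $A$.
\end{lemma}
\begin{proof}
Distinct elements of $\Pic^0(A)$ have no nontrivial extensions, and $[p]^*$ annihilates $H^1(A,\co_A)$. So for a suitable $\nu$ we have
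$$\ce':=[\nu]^*\ce\cong\bigoplus_{\lambda\in\Lambda}P_\lambda\otimes V_\lambda,$$
where $\Lambda\subseteq\Pic^0(A)$ is a finitely generated subgroup and the $V_\lambda$ are vector spaces. Replacing $\nu$ by a multiple, we may assume that $\Lambda$ is free. We take the $P_\lambda$ to be monomials in a basis of $\Lambda$.

By the Barsotti--Weil formula \cite[VII.16]{Se}, $G=\Spec_A\bigoplus_\lambda P_\lambda$ is a commutative extension of $A$ by the torus $T$ with character group $\Lambda$. It acts on each $P_\lambda$, covering translations. Letting it act trivially on the $V_\lambda$, we obtain an action on $\ce'$.

The group scheme $A[\nu]$ also acts on $\ce'$, and we claim that the two actions commute. Let $B$ be a $k$-scheme. A point of $A[\nu](B)$ lifts, fppf locally on $B$, to a point of $G(B)$. The actions of these two points differ by an automorphism of $\ce'_B$ over $A_B$. Such an automorphism lies in $\prod\mathrm{GL}(V_\lambda)(B)$, so it commutes with $G$. The claim follows since $G$ is commutative. Hence the action of $G$ descends to $\mathbb P(\ce)=\mathbb P(\ce')/A[\nu]$.

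Let $W'\subseteq\mathbb P(\ce')$ be the base change of $W$, and write $\Sym^m\ce'=\bigoplus P_\lambda\otimes V_{m,\lambda}$. For $m\gg0$, the degree $m$ part of the ideal of $W'$ is a numerically flat subobject of this semisimple object. So it equals $\bigoplus P_\lambda\otimes I_{m,\lambda}$ for some subspaces $I_{m,\lambda}\subseteq V_{m,\lambda}$. Thus $W'$ is $G$-stable, and so is $W$. Moreover $W'$ is a product over any open set on which the basis of $\Lambda$ is trivialized.
\end{proof}

\subsection{Structure theorem}
\begin{theorem}\label{main}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ nef, and let $f:X\to A$ be a morphism to an abelian variety. Assume that the generic fibre of $(X,\Delta)\to f(X)$ is strongly $F$-regular. Then $f(X)$ is a translate of an abelian subvariety. If $f$ is surjective, the following statements hold.
\begin{itemize}
\item[(1)] A semi-abelian variety $G$ acts on $X$ and preserves every component of $\Delta$, and $f$ is equivariant with respect to a surjective homomorphism $G\to A$.
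\item[(2)] The morphism $f$ is flat, and its base change by some $[\nu]$ is Zariski locally trivial. In particular, all closed fibres are isomorphic.
\item[(3)] The pair $(X,\Delta)$ is strongly $F$-regular.
\end{itemize}
If $f$ is the Albanese morphism, then it is surjective and $f_*\co_X=\co_A$.
\end{theorem}
\begin{proof}
We may assume that $\dim A>0$. The first statement is Proposition \ref{image}.

Suppose that $f$ is surjective. By Proposition \ref{numflat}, after replacing $L$ by a multiple, we have $X\subseteq\mathbb P(\ce_1)$ with $\ce_1$ numerically flat. Lemma \ref{action} applies to $X$ and to each component of $\Delta$, which proves (1) and (2). The strongly $F$-regular locus is $G$-stable and contains a closed fibre of $f$. This proves (3).

Let $f$ be the Albanese morphism. Its image is not contained in a translate of a proper abelian subvariety, so $f$ is surjective. The group $G$ acts on the variety $Y=\Spec_Af_*\co_X$, which is finite over $A$. Every orbit maps onto $A$, so it has dimension $\dim Y$ and is open. Hence $Y$ is a single orbit. Being a proper quotient of the commutative group $G$, it is an abelian variety. By the universal property of $A$, the finite morphism $Y\to A$ has a section. Since $Y$ is integral, $Y=A$.
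\end{proof}

\begin{corollary}\label{cases}
Let $X$ be a normal projective $\Q$-Gorenstein variety with $-K_X$ nef, whose Albanese morphism $a$ is not constant. The conclusions of Theorem \ref{main} hold for $a$ in each of the following cases.
\begin{itemize}
\item[(1)] The singular locus of $X$ does not dominate $a(X)$. In this case $X$ is smooth.
\item[(2)] $X$ is klt, $p>5$ and $\dim a(X)\geq\dim X-2$.
\end{itemize}
Case {\rm(1)} includes varieties with isolated singularities, in particular terminal threefolds, and varieties with $\dim a(X)\geq\dim X-1$. Case {\rm(2)} includes klt threefolds with $p>5$.
\end{corollary}
\begin{proof}
In case (1) the generic fibre is regular, so the theorem applies. The singular locus is $G$-stable and does not dominate $A$, hence it is empty. Terminal varieties are regular in codimension two \cite[Corollary 2.30]{Ko}.

In case (2) the local rings of the generic fibre are $F$-finite, klt and of dimension at most two. For $p>5$ such rings are strongly $F$-regular by \cite{ST}.
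\end{proof}

The last consequence extends \cite{Ej2}, where the hypothesis concerns the geometric generic fibre.

\begin{corollary}
In Theorem \ref{main}, let $f$ be the Albanese morphism and assume that $K_X+\Delta\equiv0$. Then $X\times_{A,[\nu]}A\cong A\times f^{-1}(0)$ over $A$, and $K_X+\Delta\sim_\Q0$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}(3) and \cite[Theorem 3.3]{HW}, the pair is klt. Suppose that a one-parameter subgroup of the torus $T\subseteq G$ acts nontrivially. Localizing the graded coordinate ring of an invariant affine open set, we find an open subset of $X\setminus\operatorname{Supp}\Delta$ of the form $\mathbb G_m\times Y$, with $Y$ smooth. After shrinking $Y$, its inclusion extends to a birational morphism $\pi:\mathbb P^1\times Y\to X$. Then
$$\pi^*(K_X+\Delta)=K_{\mathbb P^1\times Y}+b_0(\{0\}\times Y)+b_\infty(\{\infty\}\times Y)$$
with $b_0,b_\infty<1$. This divisor has negative degree on $\mathbb P^1\times\{y\}$, a contradiction.

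So $T$ acts trivially, and $G/T=A$ acts on $X$. The map $(z,x)\mapsto(z\cdot x,z)$ is the required isomorphism $A\times f^{-1}(0)\to X\times_{A,[\nu]}A$.

For a sufficiently divisible $i$ we have $\co_X(i(K_X+\Delta))\cong f^*P$ with $P\in\Pic^0(A)$. Since $\Delta$ is invariant, this line bundle is $A$-equivariant, so its pull-back by an orbit map $A\to X$ is trivial. For an orbit through $f^{-1}(0)$, this pull-back is $[\nu]^*P\cong P^{\otimes\nu}$. Hence $P$ is torsion.
\end{proof}

\end{document}
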